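\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q_p}
\newcommand{\EQ}{\mathbb E_{\mathbb Q_p}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\capa}{\mathrm{Cap}}

\begin{document}

\title[A short proof of the phase transition on supercritical clusters]{A short proof of the phase transition for the Gaussian free field and random interlacements on supercritical Bernoulli clusters}
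\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiarini, Liu and Nitzschner recently showed that the level sets of the Gaussian free field and the vacant set of random interlacements have non-trivial phase transitions, at deterministic levels, on the infinite cluster of supercritical bond percolation in $\Z^d$, $d\ge3$. We give a short proof of both results. The main point is that the supercritical phase of the vacant set does not depend on the geometry of the cluster. Lupu's coupling and one Cameron--Martin shift give $u_*\ge 1/(512\Delta^2)$ on every transient graph with degrees at most $\Delta$, without renormalization or planar duality. The subcritical phase follows from a Green function bound, H\"older's inequality and a union bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a simple proof that two percolation models with long-range correlations keep their phase transition when $\Z^d$ is replaced by a supercritical percolation cluster. The models are the level sets of the Gaussian free field (GFF) and the vacant set of random interlacements. On $\Z^d$, $d\ge3$, the transition was established in \cite{BLM,RS} for the first and in \cite{SiSz,Sz10} for the second, for which R\'ath \cite{Rath} later found a short proof. Graphs satisfying uniform isoperimetric, volume or Green function estimates are treated in \cite{DPRgeo,Sz12,Tei}. A percolation cluster has arbitrarily large irregular regions and satisfies no such estimates. This case was settled by Chiarini, Liu and Nitzschner \cite{CLN}.

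\medskip

Let $d\ge3$ and $p\in(p_c(d),1)$, and let $\Q$ be the law of Bernoulli bond percolation $\omega$ on $\Z^d$. Almost surely there is a unique infinite open cluster $\Ci$, and it is transient \cite{GKZ}. We give its edges unit conductance and write $g^\omega$ and $\capa^\omega$ for its Green function and capacity, with $g^\omega=0$ off $\Ci\times\Ci$. Under $\PP^G_\omega$, the GFF $\varphi$ is the centered Gaussian field with covariance $g^\omega$, and its level sets are
\[
E^{\ge\alpha}=\{x\in\Ci:\varphi_x\ge\alpha\},\qquad\alpha\in\mathbb R.
\]
Under $\PP^I_\omega$, the random interlacements $(\cI^u)_{u\ge0}$ form an increasing family of subsets of $\Ci$. The law of the vacant set $\cV^u=\Ci\setminus\cI^u$ is determined by
\begin{equation}\label{eq:vacant}
\PP^I_\omega[K\subseteq\cV^u]=\exp(-u\,\capa^\omega(K)),\qquad K\subseteq\Ci\text{ finite}.
\end{equation}
The same formula defines the vacant set on any transient graph \cite{Sz10,Tei}. We say that a set of vertices \emph{percolates} if it has an infinite connected component. The following statement combines Theorems 1.1 and 1.2 of \cite{CLN}.

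\begin{theorem}\label{thm:main}
There are constants $\alpha_*\in[0,\infty)$ and $u_*\in(0,\infty)$, depending only on $d$ and $p$, such that for $\Q$-a.e.\ $\omega$, simultaneously for all $\alpha\in\mathbb R$ and $u\ge0$,
\begin{equation}\label{eq:dichotomy}
\PP^G_\omega[E^{\ge\alpha}\text{ percolates}]=
\begin{cases}1,&\alpha<\alpha_*,\\0,&\alpha>\alpha_*,\end{cases}
\qquad
\PP^I_\omega[\cV^u\text{ percolates}]=
\begin{cases}1,&u<u_*,\\0,&u>u_*.\end{cases}
\end{equation}
\end{theorem}

The most demanding part of \cite{CLN} is the inequality $u_*>0$. It is proved there by coarse-graining $\Ci$ to a planar structure and then running a second, multiscale renormalization that controls the geometry and the Green function together. We deduce it from a general fact, which to our knowledge is new. Here $\partial K$ is the outer vertex boundary of $K$.

\begin{theorem}\label{thm:general}
Let $G$ be a connected transient graph with unit conductances and degrees at most $\Delta$, and put $\kappa=1/(16\Delta)$. For $0<u<\kappa^2/2$ and every finite non-empty $K\subseteq G$, the vacant set of random interlacements on $G$ satisfies
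\[
\PP[\text{no infinite component of $\cV^u$ meets $\partial K$}]
\le\exp\Big(-\tfrac12\big(\kappa-\sqrt{2u}\big)^2\,\capa(K)\Big)<1.
\]
\end{theorem}

In particular $u_*\ge1/(2048d^2)$ in Theorem~\ref{thm:main}, uniformly in $p>p_c(d)$.

\medskip

Let us explain the proof and where its ingredients come from. In finite volume, Lupu's coupling \cite{Lupu} places the interlacements inside a set $\cA$, the positive cluster of the boundary for a metric graph GFF with boundary value $a=\sqrt{2u}$. This is the first passage set of \cite{ALS}. We show that, conditionally on $\cA$, the field has mean at least $\kappa$ at every interior vertex of $\cA$, \emph{however small $a$ is}. The reason is that the conditioning pushes the field up on $\cA$ and imposes no sign on the complement. It follows that raising the boundary value from $a$ to $\kappa$ makes each possible hole of $\cA$ around $K$ more likely by a definite factor. The probabilities of these holes add up to at most one afterwards, so they added up to less than one before.

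The last step is a form of the argument of Bricmont, Lebowitz and Maes \cite{BLM} for $\alpha_*\ge0$. Shifts by the equilibrium potential of a cluster are used in \cite{DPRcrit,PS}. The lower bound on the conditional mean is inspired by the height gap estimates of Schramm and Sheffield \cite{SS} for the planar GFF; see \cite{DWW} for related results on planar crossings.

For the subcritical phase we keep the principle of \cite{Rath,Sz12}: a long path contains a well-separated set of $N$ points, taken from a list of only $C^N$ candidates, and such a set has capacity of order $N$. As in \cite{CLN}, one must show that many of these points are regular for the environment. In \cite{CLN} this is done by localizing the regularity scale constructed inside Barlow's proof \cite{Bar} and running a recursion over tree embeddings. We use killed Green functions instead. They are local by definition, so only the statement of a known Green function bound is needed, and one application of H\"older's inequality replaces the recursion.

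\medskip

Section~\ref{sec:notation} states the three published results that we use and proves a zero-one law. Section~\ref{sec:capacity} contains the capacity estimate, from which Section~\ref{sec:sub} deduces that $\alpha_*$ and $u_*$ are finite. Section~\ref{sec:super} proves Theorem~\ref{thm:general} and $\alpha_*\ge0$, and does not use Sections~\ref{sec:capacity} and~\ref{sec:sub}.

The letters $c,C$ stand for positive constants that depend only on $d$ and $p$ and may differ between occurrences.

\section{Notation and useful results}\label{sec:notation}

\subsection{Potential theory}

Let $G$ be a connected, locally finite, transient graph, identified with its vertex set. We write $\overline K=K\cup\partial K$. Under $P_x$, let $(X_n)$ be simple random walk started at $x$. Let $H_K$ be its entrance time in $K$ and $T_\Lambda$ its exit time from $\Lambda$. For $\Lambda\subseteq G$ and finite $K\subseteq\Lambda$, set
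\begin{align*}
g_\Lambda(x,y)&=\deg(y)^{-1}E_x\big[\#\{0\le n<T_\Lambda:X_n=y\}\big],\\
e_{K,\Lambda}(x)&=\mathbf 1_K(x)\deg(x)\,P_x[X_n\notin K\text{ for }1\le n<T_\Lambda],
\qquad \capa_\Lambda(K)=\sum_xe_{K,\Lambda}(x).
\end{align*}
We omit $\Lambda$ when $\Lambda=G$. The following facts are standard, see \cite{BarBook}. The Green function is symmetric and the capacity is increasing in $K$. As $\Lambda\uparrow G$, we have $g_\Lambda\uparrow g$ and $\capa_\Lambda(K)\downarrow\capa(K)$. The last-exit formula reads
\begin{equation}\label{eq:lastexit}
\sum_yg_\Lambda(x,y)\,e_{K,\Lambda}(y)=P_x[H_K<T_\Lambda].
\end{equation}
For finite $\Lambda$, the number $g_\Lambda(x,x)$ is the effective resistance between $x$ and $\Lambda^c$, so
\begin{equation}\label{eq:resistance}
g_\Lambda(x,y)\le g_\Lambda(x,x)\le\mathrm{dist}_G(x,\Lambda^c).
\end{equation}

Let $\varphi$ be a centered Gaussian field with covariance $g_\Lambda$. By \eqref{eq:lastexit}, the variable $\langle e_{K,\Lambda},\varphi\rangle=\sum_xe_{K,\Lambda}(x)\varphi_x$ has variance $\capa_\Lambda(K)$, and its covariance with $\varphi_x$ is $P_x[H_K<T_\Lambda]$. Hence, for $s\in\mathbb R$, weighting the law of $\varphi$ by the density
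\begin{equation}\label{eq:CM}
\exp\big(s\langle e_{K,\Lambda},\varphi\rangle-\tfrac12s^2\capa_\Lambda(K)\big)
\end{equation}
keeps the covariance and changes the mean of $\varphi_x$ to $sP_x[H_K<T_\Lambda]$. This is the Cameron--Martin formula.

\subsection{Lupu's coupling}\label{sec:lupu}

Let $\Lambda\subseteq G$ be finite and $a>0$. Under $\PP_a$, let $\psi$ be the Gaussian field with constant mean $a$ and covariance $g_\Lambda$. Thus $\psi=a$ on $\Lambda^c$, and $\psi|_\Lambda$ has density proportional to $\exp(-\frac12\sum_{\{x,y\}}(\psi_x-\psi_y)^2)$, where the sum is over edges. Attach to the edges i.i.d.\ exponential variables $\xi_{\{x,y\}}$ of mean one, independent of $\psi$. Call an edge $\{x,y\}$ \emph{active} if $\xi_{\{x,y\}}<2\psi_x^+\psi_y^+$, where $t^+=\max(t,0)$, and define
\[
\cA=\cA(\psi,\xi)=\Lambda^c\cup\{x\in\Lambda:\text{a path of active edges joins $x$ to $\Lambda^c$}\}.
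\]
The set $\cA$ is increasing in $\psi$, and $\psi>0$ on $\cA$.

Next, collapse $\Lambda^c$ to a single vertex $*$. Start at $*$ the continuous-time walk that jumps at rate one along each edge, and stop it when it has spent time $u$ at $*$. Let $\cI^u_\Lambda$ be the set of vertices of $\Lambda$ that it visits. By reversibility, excursions from $*$ that hit $K\subseteq\Lambda$ occur at rate $\capa_\Lambda(K)$, so $\cI^u_\Lambda$ misses $K$ with probability $\exp(-u\,\capa_\Lambda(K))$. By inclusion-exclusion,
\begin{equation}\label{eq:limit}
\cI^u_\Lambda\cap B\text{ converges in law to }\cI^u\cap B\text{ as }\Lambda\uparrow G,\text{ for every finite }B\subseteq G.
\end{equation}

\begin{lemma}[\cite{Lupu}; \cite{LST}, Theorem 8]\label{lem:lupu}
For $u>0$, the set $\cI^u_\Lambda$ is stochastically dominated by the set $\cA$ under $\PP_{\sqrt{2u}}$.
\end{lemma}

This is part of the signed second Ray--Knight theorem, which holds on every finite network. That theorem couples the walk with $\psi$ and the active edges so that every edge crossed by the walk is active. (In \cite{LST}, edges with two negative endpoints may also be opened. This does not affect the cluster of $*$.)

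\subsection{The percolation cluster and a zero-one law}

On $\Z^d$, we write $|\cdot|$ for the sup-norm and $B(x,r)=\{y:|y-x|\le r\}$. We use two facts about supercritical percolation.

\begin{lemma}[\cite{BH}, Theorem 1.2(a); \cite{Gri}, Theorems 8.18 and 8.21]\label{lem:inputs}
There are $\delta=\delta(d,p)>0$ and random variables $(R_x)_{x\in\Z^d}$ with $\Q[x\in\Ci,\,R_x\ge n]\le Ce^{-cn^\delta}$ for all $n\ge1$, such that almost surely
\begin{equation}\label{eq:BH}
g^\omega(x,y)\le C|x-y|^{2-d}\qquad\text{for $x,y\in\Ci$ with $|x-y|\ge R_x$}.
\end{equation}
Moreover, for all $n\ge1$,
\begin{equation}\label{eq:finite}
\Q[\text{the open cluster of $x$ is finite and not contained in $B(x,n)$}]\le Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:01}
There are deterministic $\alpha_*\in[-\infty,\infty]$ and $u_*\in[0,\infty]$ such that, for $\Q$-a.e.\ $\omega$, \eqref{eq:dichotomy} holds for all $\alpha$ and $u$.
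\end{lemma}

\begin{proof}
Let $\mathbf P$ be the joint law of $(\omega,\varphi)$, respectively of $(\omega,\cI^u)$ for a fixed $u$. It is invariant under the lattice shifts $\tau_z$, and we claim that it is mixing. It suffices to consider functions $f(\omega)F$, where $f$ is bounded and
\[
F=\exp\Big(i\sum_{x\in K}t_x\varphi_x\Big),\qquad\text{respectively}\qquad F=\mathbf 1\{K\cap\cI^u=\varnothing\},
\]
with $K\subseteq\Z^d$ finite and $t_x\in\mathbb R$, since these span a dense subspace of $L^2(\mathbf P)$. If $F,F'$ correspond to disjoint sets $K,K'$, then
\begin{equation}\label{eq:cov}
\big|\EE_\omega[FF']-\EE_\omega[F]\,\EE_\omega[F']\big|\le b\sum_{x\in K,\,y\in K'}g^\omega(x,y),
\end{equation}
with $b=\max|t_xt'_y|$, respectively $b=8d^2u$. To see this, we may assume $K,K'\subseteq\Ci$. Both terms on the left have the form $e^{-s}$ with $s\ge0$, so it is enough to compare exponents. For the GFF they differ by $\sum t_xt'_yg^\omega(x,y)$. For interlacements they differ by $u(\capa^\omega(K)+\capa^\omega(K')-\capa^\omega(K\cup K'))$, and for $x\in K$,
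\[
0\le e_K(x)-e_{K\cup K'}(x)\le2d\,P_x[H_{K'}<\infty]\le4d^2\sum_{y\in K'}g^\omega(x,y)
\]
by \eqref{eq:lastexit}, with the symmetric bound on $K'$.

By \eqref{eq:BH}, the right side of \eqref{eq:cov} tends to zero almost surely when $K'$ is shifted to infinity. With $\Phi=f\,\EE_\omega[F]$ and $\Phi'=f'\,\EE_\omega[F']$, bounded convergence gives
\[
\mathbf E[fF\cdot(f'F')\circ\tau_z]=\EQ[\Phi\cdot\Phi'\circ\tau_z]+o(1)\qquad\text{as }|z|\to\infty.
\]
The product measure $\Q$ is mixing, so the claim follows.

Percolation is a shift-invariant event, so its $\mathbf P$-probability is $0$ or $1$, and its probability given $\omega$ almost surely equals this constant. Outside a single $\Q$-null set, this holds at all rational levels. Monotonicity in $\alpha$ and $u$ completes the proof.
\end{proof}

\section{Capacity estimates along sparse sequences}\label{sec:capacity}

In this section we extract a well-separated sequence from any infinite path, and show that such a sequence is very unlikely to lie in $\Ci$ and have small capacity. These sequences play the role of the tree embeddings of \cite{Rath}. Fix an integer $\ell=\ell(d,p)\ge8$ with $\ell^\delta\ge5$. For $i\ge1$, let $v(i)$ be the largest $k$ such that $2^k$ divides $i$.

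\begin{definition}
A sequence $x_1,\dots,x_N$ in $\Z^d$ is \emph{sparse} if $x_1=0$, if $|x_{i+1}-x_i|\le\ell^{v(i)}$ for all $i<N$, and if
\begin{equation}\label{eq:sparse}
|x_j-x_i|\ge\ell^k/2\qquad\text{whenever $k\ge0$ and $|j-i|\ge2^k$}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sparse}
There are at most $(3\ell)^{dN}$ sparse sequences of length $N$. Every infinite self-avoiding nearest-neighbor path from $0$ contains one of them.
\end{lemma}

\begin{proof}
Given $x_i$, there are at most $(3\ell^{v(i)})^d$ choices for $x_{i+1}$, and $\sum_{i<N}v(i)\le\sum_{k\ge1}N2^{-k}=N$. This gives the first claim.

Given the path, let $x_1=0$ and let $x_{i+1}$ be its last vertex in $B(x_i,\ell^{v(i)})$. Then $|x_{i+1}-x_i|=\ell^{v(i)}$, the points appear in order along the path, and $|x_j-x_m|\ge\ell^{v(m)}$ for all $j>m$. Suppose $j-i\ge2^k$, and let $m$ be the first multiple of $2^k$ in $[i,j)$. Then $|x_j-x_m|\ge\ell^k$. Since $v(m-s)=v(s)$ for $0<s<2^k$, we also have
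\[
|x_m-x_i|\le\sum_{0<s<2^k}\ell^{v(s)}=\sum_{r=0}^{k-1}2^{k-1-r}\ell^r\le\frac{\ell^k}{\ell-2}.
\]
The triangle inequality gives \eqref{eq:sparse}.
\end{proof}

\begin{proposition}\label{prop:capacity}
For every $\varepsilon\in(0,1)$ there is $\gamma>0$ such that, for every $N$ and every sparse sequence $x_1,\dots,x_N$, the set $\mathcal X=\{x_1,\dots,x_N\}$ satisfies
\[
\Q[\mathcal X\subseteq\Ci,\ \capa^\omega(\mathcal X)<\gamma N]\le\varepsilon^N.
\]
\end{proposition}

\begin{proof}
Put $B_k(x)=B(x,\ell^{k-1})$. Let $g^x_k(y)=g_{B_k(x)}(x,y)$ be the Green function of the walk on the open cluster of $x$, killed on leaving $B_k(x)$. For $k\ge2$, let $D_k(x)$ be the event that this cluster is not contained in $B_k(x)$ and that
\[
g^x_k(y)>3^{-k}\quad\text{for some }y\notin B_{k-1}(x).
\]
This event depends only on the edges with an endpoint in $B_k(x)$. If $x\in\Ci$ and $R_x\le\ell^{k-2}$, then \eqref{eq:BH} gives $g^x_k\le C\ell^{2-k}$ outside $B_{k-1}(x)$, which rules out $D_k(x)$ when $k$ is large. The tail bound for $R_x$, \eqref{eq:finite} and the choice of $\ell$ therefore give
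\[
\Q[D_k(x)]\le C\exp(-c\,5^k).
\]

We first show that few of these events occur along the sequence. For an integer $k_0\ge1$, write
\[
Z=\sum_{k>k_0}\sum_{i=1}^N\mathbf 1_{D_k(x_i)}=\sum_{k>k_0}\sum_{r=1}^{2^k}Z_{k,r},
\qquad Z_{k,r}=\sum_{i\equiv r\ (\mathrm{mod}\ 2^k)}\mathbf 1_{D_k(x_i)}.
\]
Each $Z_{k,r}$ is a sum of independent terms, by \eqref{eq:sparse} and $\ell^k/2>2\ell^{k-1}+1$. (Such a splitting is a standard device for dependent sums, see \cite{Jan}.) Let $\lambda=2\log(2/\varepsilon)$. Since $\sum_{k>k_0}2^k4^{-k}\le1$, H\"older's inequality and monotone convergence give
\[
\EQ[e^{\lambda Z}]\le\prod_{k>k_0}\prod_{r=1}^{2^k}\EQ\big[e^{\lambda4^kZ_{k,r}}\big]^{4^{-k}}
\le\prod_{k>k_0}\big(1+Ce^{\lambda4^k-c5^k}\big)^N\le2^N,
\]
once $k_0=k_0(\varepsilon,d,p)$ is fixed large enough. Hence $\Q[Z\ge N/2]\le2^Ne^{-\lambda N/2}=\varepsilon^N$.

Now suppose that $\mathcal X\subseteq\Ci$ and $Z<N/2$. Let $Y$ be the set of $x\in\mathcal X$ for which no $D_k(x)$ with $k>k_0$ occurs. The $x_i$ are distinct, so $\#Y\ge N/2$. Fix $x=x_i\in Y$. For $k>k_0$ and $y\in\Ci$, symmetry and the strong Markov property give
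\[
g^x_k(y)-g^x_{k-1}(y)=E_y\big[g^x_k(X_{T_{B_{k-1}(x)}})\big]\le3^{-k}.
\]
Summing these increments, we get $g^\omega(x,y)\le g^x_k(y)+3^{-k}$ for every $k\ge k_0$. If $k\ge k_0$ and $2^k\le|j-i|<2^{k+1}$, then $x_j\notin B_k(x)$, and so $g^\omega(x,x_j)\le3^{-k}$. For $|j-i|<2^{k_0}$ we use $g^x_{k_0}\le\#B_{k_0}(0)$, which follows from \eqref{eq:resistance}. Thus
\[
\sum_{y\in\mathcal X}g^\omega(x,y)\le2^{k_0+1}\big(\#B_{k_0}(0)+1\big)+\sum_{k\ge k_0}2^{k+1}3^{-k}=:M\qquad\text{for all }x\in Y.
\]
By \eqref{eq:lastexit}, $\#Y=\sum_{x,y\in Y}e_Y(x)g^\omega(x,y)\le M\capa^\omega(Y)$. Therefore $\capa^\omega(\mathcal X)\ge N/(2M)$, and we take $\gamma=1/(2M)$.
\end{proof}

\section{Existence of a subcritical phase}\label{sec:sub}

One union bound now handles both models.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}, Part I: $\alpha_*<\infty$ and $u_*<\infty$}]
Let $\varepsilon=\frac12(3\ell)^{-d}$ and take $\gamma$ from Proposition~\ref{prop:capacity}. Choose $u$ with $e^{-u\gamma}\le\varepsilon$. If $0$ lies in an infinite component of $\cV^u$, then $\cV^u$ contains a sparse sequence of every length $N$. By Lemma~\ref{lem:sparse}, \eqref{eq:vacant} and Proposition~\ref{prop:capacity},
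\[
\EQ\big[\PP^I_\omega[\text{$0$ lies in an infinite component of $\cV^u$}]\big]
\le(3\ell)^{dN}\big(\varepsilon^N+e^{-u\gamma N}\big)\le2^{1-N}.
\]
So the left side vanishes. By translation invariance, $\cV^u$ almost surely does not percolate, and $u_*\le u$.

Let $\alpha=\sqrt{2u}$. For finite $K\subseteq\Ci$, the Gaussian tail bound gives
\[
\PP^G_\omega[K\subseteq E^{\ge\alpha}]\le\PP^G_\omega\big[\langle e_K,\varphi\rangle\ge\alpha\,\capa^\omega(K)\big]\le\exp(-u\,\capa^\omega(K)).
\]
Using this in place of \eqref{eq:vacant}, we obtain $\alpha_*\le\alpha$.
\end{proof}

\section{Existence of a supercritical phase}\label{sec:super}

Throughout this section, $G$, $\Delta$ and $\kappa=1/(16\Delta)$ are as in Theorem~\ref{thm:general}. We use the notation of Section~\ref{sec:lupu}, for a finite set $\Lambda\subseteq G$.

\subsection{The field on the cluster of the boundary}

The next proposition is the heart of the proof. The bound does not depend on $a$, $\Lambda$ or $A$.

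\begin{proposition}\label{prop:gap}
Let $a>0$ and let $A$ be a set with $\PP_a[\cA=A]>0$. Then
\[
\EE_a[\psi_x\mid\cA=A]\ge\kappa\qquad\text{for every }x\in A\cap\Lambda.
\]
\end{proposition}

\begin{proof}
The event $\{\cA=A\}$ says that every vertex of $A\cap\Lambda$ is joined to $\Lambda^c$ by active edges within $A$, and that no edge between $A$ and $A^c\subseteq\Lambda$ is active. Given $\psi$, these two requirements are independent. The first has a probability $F(\psi|_A)$, which is non-decreasing in each coordinate and vanishes unless $\psi>0$ on $A$. The second has probability $\prod\exp(-2\psi_z^+\psi_y^+)$, the product being over neighbors $z\in A$, $y\notin A$. When $\psi_z>0$,
\[
\tfrac12(\psi_z-\psi_y)^2+2\psi_z\psi_y^+=\tfrac12(\psi_z+|\psi_y|)^2.
\]
So, conditionally on $\cA=A$, the density of $\psi|_\Lambda$ is proportional to
\begin{equation}\label{eq:density}
F(\psi|_A)\exp\Bigg(-\frac12\sum_{\substack{\{z,y\}\subseteq A\text{ or}\\ \{z,y\}\subseteq A^c}}(\psi_z-\psi_y)^2-\frac12\sum_{z\in A,\ y\notin A}(\psi_z+|\psi_y|)^2\Bigg),
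\end{equation}
where both sums run over edges. We work under this law for the rest of the proof. Put
\[
W=\sum_{y\sim x,\ y\notin A}|\psi_y|.
\]

\emph{Step 1: the mean of $W$ is at most $\Delta$.} Condition on $\psi|_A$. By \eqref{eq:density}, the law of $\psi|_{A^c}$ is the centered Gaussian law with covariance $g_{A^c}$, reweighted by $\prod_{y\notin A}e^{-s_y|\psi_y|}$, where $s_y=\sum_{z\sim y,\,z\in A}\psi_z\ge0$. Recall that $e^{-s|t|}=E[e^{-\sigma_st^2/2}]$, where $\sigma_s$ is the hitting time of $s$ by a standard Brownian motion. The law of $\psi|_{A^c}$ is therefore a mixture of centered Gaussian laws whose inverse covariance matrices are $g_{A^c}^{-1}$ plus a non-negative diagonal matrix. In each of them, $\psi_y$ has variance at most $g_{A^c}(y,y)$. By \eqref{eq:resistance}, this is at most one when $y\sim x$. So each term of $W$ has mean at most one.

\smallskip
\emph{Step 2: the law of $\psi_x$ given all other coordinates.} By \eqref{eq:density}, this law has a density on $(0,\infty)$ of the form
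\[
\rho(t)=f(t)\exp\big(-\tfrac12\deg(x)\,t^2-Wt\big).
\]
Here $f(t)$ is a constant multiple of $F\cdot\exp(t\sum_{y\sim x,\,y\in A}\psi_y)$, with $F$ evaluated at $\psi_x=t$. It is non-decreasing, because $\psi>0$ on $A$. Let $r=1/(\Delta+W)\le1$. On $(0,r]$, the second factor of $\rho$ lies between $e^{-1}$ and $1$. Hence $\rho(t)\le3\rho(t+r/2)$ for $0<t\le r/2$, and so $\psi_x>r/2$ with conditional probability at least $1/4$. The conditional mean of $\psi_x$ is thus at least $r/8$. By Jensen's inequality and Step 1,
\[
\EE_a[\psi_x\mid\cA=A]\ge\EE_a\Big[\frac1{8(\Delta+W)}\Bigm|\cA=A\Big]\ge\frac1{16\Delta}.\qedhere
\]
\end{proof}

\subsection{Raising the boundary value}

Fix a finite non-empty set $K\subseteq G$. For $O\subseteq G$, let $\cS(O)$ be the set of vertices that can be reached from $K$ by a path avoiding $O\setminus K$. This set contains $K$ and is decreasing in $O$. If it is infinite, then an infinite component of $G\setminus O$ meets $\partial K$. Moreover,
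\begin{equation}\label{eq:hole}
\text{the condition $\cS(O)=S$ depends only on $O\cap\overline S$, and implies $\partial S\subseteq O$.}
\end{equation}
Note also that the equilibrium measure of $\overline S$ is carried by $\partial S$, since all neighbors of a vertex of $S$ lie in $\overline S$.

\begin{proposition}\label{prop:shift}
Let $0<a<\kappa$, and let $S\supseteq K$ satisfy $\overline S\subseteq\Lambda$. Then
\[
\PP_a[\cS(\cA)=S]\le\exp\big(-\tfrac12(\kappa-a)^2\capa(K)\big)\,\PP_\kappa[\cS(\cA)=S].
\]
\end{proposition}

\begin{proof}
Write $E_S=\{\cS(\cA)=S\}$ and assume $\PP_a[E_S]>0$. Let $s=\kappa-a$ and
\[
\psi'_x=\psi_x+s\big(1-P_x[H_{\overline S}<T_\Lambda]\big),\qquad\cA'=\cA(\psi',\xi).
\]
Then $\psi'\ge\psi$, with equality on $\overline S$. In particular $\cA'\supseteq\cA$.

We claim that $\cS(\cA')=S$ on $E_S$. On this event $\partial S\subseteq\cA$. If $y\in S\cap\cA'$, follow a $\psi'$-active path from $y$ to $\Lambda^c$ until it first meets $\partial S$. This part of the path lies in $\overline S$, so it is also $\psi$-active, and hence $y\in\cA$. Thus $\cA'\cap\overline S=\cA\cap\overline S$, and the claim follows from \eqref{eq:hole}.

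By \eqref{eq:CM}, if we weight $\PP_a$ by $e^L$, where
\[
L=s\langle e_{\overline S,\Lambda},\psi-a\rangle-\tfrac12s^2\capa_\Lambda(\overline S),
\]
then $\psi'$ has constant mean $\kappa$, and $(\psi',\xi)$ has law $\PP_\kappa$. The claim and Jensen's inequality give
\[
\PP_\kappa[E_S]=\EE_a[e^L;\,\cS(\cA')=S]\ge\EE_a[e^L;E_S]\ge\PP_a[E_S]\exp\big(\EE_a[L\mid E_S]\big).
\]
The event $E_S$ is a disjoint union of events $\{\cA=A\}$ with $A\supseteq\partial S$. By Proposition~\ref{prop:gap}, $\EE_a[\psi_x-a\mid E_S]\ge s$ for all $x\in\partial S$. Since $e_{\overline S,\Lambda}$ is carried by $\partial S$,
\[
\EE_a[L\mid E_S]\ge\tfrac12s^2\capa_\Lambda(\overline S)\ge\tfrac12s^2\capa(K).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Let $a=\sqrt{2u}<\kappa$. Take finite sets $B\supseteq K$ and $\Lambda\supseteq\overline B$. We apply Lemma~\ref{lem:lupu} and then sum Proposition~\ref{prop:shift} over $K\subseteq S\subseteq B$. The events $\{\cS(\cA)=S\}$ are disjoint, so
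\[
\PP[\cS(\cI^u_\Lambda)\subseteq B]\le\PP_a[\cS(\cA)\subseteq B]\le\exp\big(-\tfrac12(\kappa-a)^2\capa(K)\big).
\]
The event on the left depends only on $\cI^u_\Lambda\cap\overline B$. Let $\Lambda\uparrow G$, using \eqref{eq:limit}, and then $B\uparrow G$. We obtain the same bound for $\PP[\cS(\cI^u)\text{ is finite}]$, which proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}, Part II: $u_*>0$ and $\alpha_*\ge0$}]
For $\Q$-a.e.\ $\omega$, the graph $G=\Ci$ is transient and has degrees at most $2d$. Theorem~\ref{thm:general} and Lemma~\ref{lem:01} give $u_*\ge1/(2048d^2)$.

The inequality $\alpha_*\ge0$ goes back to \cite{BLM}, and the same shift proves it. Let $\alpha<0$ and let $S\supseteq K$ be finite. On the event $\cS(\{\varphi<\alpha\})=S$ we have $\varphi<\alpha$ on $\partial S$, and so $\alpha\langle e_{\overline S},\varphi\rangle\ge\alpha^2\capa^\omega(\overline S)$. By \eqref{eq:CM} with $\Lambda=G$, and \eqref{eq:hole},
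\begin{align*}
\PP^G_\omega[\cS(\{\varphi<0\})=S]
&=\EE^G_\omega\Big[e^{\alpha\langle e_{\overline S},\varphi\rangle-\frac12\alpha^2\capa^\omega(\overline S)};\,\cS(\{\varphi<\alpha\})=S\Big]\\
&\ge e^{\frac12\alpha^2\capa^\omega(K)}\,\PP^G_\omega[\cS(\{\varphi<\alpha\})=S].
\end{align*}
Summing over $S$ shows that $\cS(\{\varphi<\alpha\})$ is finite with probability less than one. So $E^{\ge\alpha}$ percolates with positive probability for every $\alpha<0$, and $\alpha_*\ge0$. Together with Lemma~\ref{lem:01} and Part I, this proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
(1) Theorem~\ref{thm:general} applies to every transient Cayley graph of a finitely generated group. On $\Z^d$, $d\ge3$, it gives a proof without renormalization of the positivity of $u_*$ established in \cite{SiSz,Sz10}.

(2) The proof finds long paths in the complement of $\cA$, where the field takes both signs. It therefore does not decide whether $\alpha_*>0$ on $\Ci$, a question that is also left open in \cite{CLN}.
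\end{remark}

\end{document}
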